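\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[a4paper,margin=24mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Co}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Order dense embeddings of AM-spaces\\ via minimal boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bilokopytov proved that an AM-space has an isometric, isomorphic or merely injective representation as a regular sublattice of some $\Co(K)$ exactly when it is, respectively, semicontinuous (Fatou), demicontinuous (weakly Fatou) or pointwise demicontinuous. He also showed that the sublattice can be taken order dense and $K$ extremally disconnected. We deduce this whole theorem from Kakutani's classical representation by restricting to a minimal closed set. No order completion or universal completion is needed, and neither is any theory of order convergence. The same construction gives the countable version of the theorem.\medskip

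MSC2020 46A40, 46B42, 46E05.
\end{abstract}

\section{Introduction}

Kakutani's representation of an AM-space $F$ by continuous functions respects finite suprema, but may destroy infinite ones. In \cite[Theorem 7.2]{bil} Bilokopytov determined when there is a representation on a compact space which respects all suprema. The answer is given by three variants of the Fatou property. It strengthens a result of Wickstead \cite[Theorem 6]{wick}, by which a weakly Fatou AM-space has an equivalent Fatou norm. The purpose of this note is to give a short elementary proof of Bilokopytov's theorem, which appears below in full as Theorem \ref{main}.\medskip

We know of two earlier arguments, both from \cite{bil}. The first takes place in the universal completion $F^{u}$. It uses an analysis of order adherences of solid sets and the criterion for order boundedness in $F^{u}$ to show that the unit ball has a supremum there. It then represents the ideal generated by this supremum as $\Co(K)$, and appeals to the description of order complete $\Co(K)$-spaces (see \cite[Lemma 2.1, Corollary 2.4, Propositions 4.6 and 7.1]{bil}). The second argument \cite[Proposition 7.4 and Theorem 7.5]{bil} constructs functions which peak in a given open set, using the norm attainment theorem and the Urysohn lemma for AM-spaces from \cite{bgdmt}. It treats the isometric case, and gives neither order density nor an extremally disconnected $K$.

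We start instead from a given representation and discard as many points as possible. Minimality of the remaining set $K$ supplies the peaking functions at once. They give order density, and order density allows $K$ to inherit extremal disconnectedness from the ambient space. This is Proposition \ref{restr}, which covers the three cases of Theorem \ref{main} simultaneously. Section \ref{s4} is not needed for that theorem. There we recover \cite[Theorem 7.5]{bil} and the countable version \cite[Theorem 9.11]{bil}, and add to the latter the pointwise case, which is not stated there.

The ingredients have well-known ancestors. A minimal closed norming set is the usual starting point for the Shilov boundary. Minimal closed subsets of the Stone--\v{C}ech compactification of a discrete space appear in Rainwater's construction \cite{rain} of Gleason's projective covers \cite{gl}. Testing the Fatou property on a peaking function is the idea of \cite[Theorem 7.5]{bil}. Our contribution is to take the minimal set relative to the suprema of subsets of the unit ball, and to observe that this one choice yields the entire theorem.\medskip

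We end the introduction with the standard facts that will be used. Sublattices are linear, homomorphisms are linear and preserve the lattice operations, and compact spaces are Hausdorff (and possibly empty). An \emph{AM-space} is a Banach lattice in which $\|e\vee f\|=\|e\|\vee\|f\|$ for $e,f\ge0$. \emph{Kakutani's theorem} says that such a space admits an isometric homomorphism into $\Co(X)$, for some compact $X$ (see \cite{kak} or \cite[Theorem 3.40]{ab}). A positive operator between Banach lattices is bounded (see \cite[Theorem 5.19]{ab}).

A topological space is \emph{extremally disconnected} if any two disjoint open sets have disjoint closures. If $X$ is discrete, then $\ell_{\infty}(X)=\Co(\beta X)$, and $\beta X$ is extremally disconnected. Indeed, an open set has the same closure as its trace on $X$, and disjoint subsets of $X$ are separated by an indicator function, which extends continuously to $\beta X$.

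A sublattice $E$ of a vector lattice $G$ is \emph{regular} if every set with infimum $0$ in $E$ has infimum $0$ in $G$; equivalently, the inclusion preserves all existing suprema. It is \emph{order dense} if every $h>0$ in $G$ dominates some $e>0$ in $E$. Order density implies regularity: if $h\not\le0$ is a lower bound of $P\subset E_{+}$, then so is every $e\in E$ with $0<e\le h^{+}$.

\section{Suprema of subsets of the unit ball}\label{s2}

From now on $F$ is an AM-space. Put
$$B:=\{f\in F_{+},~\|f\|\le1\},\qquad D:=\Big\{f\in F,~f=\bigvee P\mbox{ for some nonempty }P\subset B\Big\},$$
where the suprema are taken in $F$. Thus $B\subset D\subset F_{+}$. Since $B$ is closed under finite suprema, $P$ can always be chosen upward directed. Hence, the definitions of \cite[Sections 3 and 4]{bil} take the following form. The space $F$ is
\begin{itemize}
\item \emph{semicontinuous} (Fatou) if $D=B$;
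\item \emph{$r$-demicontinuous} if $D\subset rB$, and \emph{demicontinuous} (weakly Fatou) if this holds for some $r\ge1$;
\item \emph{pointwise demicontinuous} if there is no $f>0$ with $nf\in D$ for all $n\in\N$.
\end{itemize}
Each of these properties implies the next. Also, $F$ is \emph{topologically semicontinuous} if it has an equivalent lattice norm whose positive unit ball contains the existing suprema of its upward directed subsets.

We need two simple properties of $D$ (compare the proof of \cite[Proposition 2.5]{att}).

\begin{lemma}\label{sup}
If a nonempty subset of $D$ has a supremum in $F$, this supremum lies in $D$. If $f\in F_{+}$ and $d\in D$, then $f\wedge d\in D$.
\end{lemma}
\begin{proof}
A supremum of suprema of sets $P_{i}\subset B$ is the supremum of their union. If $d=\bigvee P$ with $P\subset B$, then $f\wedge d=\bigvee(f\wedge P)$, and $f\wedge P\subset B$.
\end{proof}

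\section{Regular embeddings of AM-spaces}\label{s3}

The following result contains the whole construction.

\begin{proposition}\label{restr}
Let $\Omega$ be compact and extremally disconnected, and let $F$ be a closed sublattice of $\Co(\Omega)$ which is pointwise demicontinuous in the supremum norm. Then there is a closed extremally disconnected $K\subset\Omega$ such that the restriction map $J:F\to\Co(K)$ is injective, has order dense range, and satisfies
\begin{equation}\label{ball}
f\in F_{+},\quad \|Jf\|\le1\quad\Longrightarrow\quad f\in D.
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: the choice of $K$.} Call a closed subset of $\Omega$ a \emph{boundary} if it meets the set $\{f\ge1\}$, for every $f\in F_{+}\setminus D$. Since $B\subset D$, the space $\Omega$ is a boundary. The sets $\{f\ge 1\}$ are compact, and so the intersection of a chain of boundaries is a boundary. By Zorn's lemma there is a minimal boundary $K$.

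If $f\in F_{+}$ and $f\le1$ on $K$, then $(1-\frac1n)f\in D$ for all $n\in\N$, because $K$ is a boundary. Lemma \ref{sup} gives $f\in D$, proving \eqref{ball}. In particular, if $Jf=0$, then $n|f|\in D$ for all $n\in\N$, and so $f=0$. Thus, $J$ is injective. Finally, minimality of $K$ says that
\begin{equation}\label{peak}
\mbox{for every nonempty open }V\subset K\mbox{ there is }f_{V}\in F_{+}\setminus D\mbox{ with }f_{V}<1\mbox{ on }K\setminus V.
\end{equation}

\emph{Step 2: order density.} By \eqref{ball} we have $\|Jf_{V}\|>1$, and so the maximum of $f_{V}$ over $K$ is attained in $V$. Also by \eqref{ball}, $f_{V}/\|Jf_{V}\|\in D$. Hence, the set
$$S:=\{x\in K,~d(x)=1\mbox{ for some }d\in D\}$$
meets every nonempty open $V\subset K$, i.e.\ it is dense in $K$.

Fix such a $V$ and write $f:=f_{V}$. Since $f\notin D$, Lemma \ref{sup} shows that $f$ is not the supremum of $f\wedge D$. Therefore, $f\wedge D$ has an upper bound $u\in F$ with $u\not\ge f$. The inequality $u(x)\ge f(x)\wedge1$ holds for $x\in S$, and by continuity for all $x\in K$. In particular, $u\ge f$ on $K\setminus V$. Thus,
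\begin{equation}\label{bump}
g_{V}:=(f-u)^{+}\in F_{+}\mbox{ is nonzero and vanishes on }K\setminus V.
\end{equation}
As $J$ is injective, $g_{V}$ is strictly positive at some point of $V$. Now given $0<h\in\Co(K)$, choose $\varepsilon>0$ such that $V:=\{h>\varepsilon\}$ is nonempty. Then $0<\frac{\varepsilon}{\|g_{V}\|}Jg_{V}\le h$.\medskip

\emph{Step 3: $K$ is extremally disconnected.} For an open $U\subset K$ let
$$\widehat{U}:=\{x\in\Omega,~g(x)>0\mbox{ for some }g\in F_{+}\mbox{ which vanishes on }K\setminus U\}.$$
This set is open in $\Omega$. The functions $g_{V}$ from \eqref{bump} show that it meets every nonempty open $V\subset U$, and so its closure contains $U$. Let $U_{1},U_{2}\subset K$ be open and disjoint. If $g_{i}\in F_{+}$ vanishes on $K\setminus U_{i}$, for $i=1,2$, then $J(g_{1}\wedge g_{2})=0$, hence $g_{1}\wedge g_{2}=0$ on all of $\Omega$. It follows that $\widehat{U}_{1}$ and $\widehat{U}_{2}$ are disjoint. Since $\Omega$ is extremally disconnected, they have disjoint closures, and then so do $U_{1}$ and $U_{2}$.
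\end{proof}

By a \emph{regular embedding} we mean an injective homomorphism whose range is a regular sublattice.

\begin{theorem}[{\cite[Theorem 7.2]{bil}}]\label{main}
An AM-space $F$ is
\begin{itemize}
\item[(i)] semicontinuous if and only if it has an isometric regular embedding into $\Co(K)$, for some compact $K$;
\item[(ii)] demicontinuous if and only if it has an isomorphic regular embedding into $\Co(K)$, for some compact $K$, and then it is also topologically semicontinuous;
\item[(iii)] pointwise demicontinuous if and only if it has a regular embedding into $\Co(K)$, for some compact $K$.
\end{itemize}
In all three cases one can arrange that the range is order dense and $K$ is extremally disconnected.
\end{theorem}
\begin{proof}
Necessity: In each case $F$ is pointwise demicontinuous. By Kakutani's theorem we may view $F$ as a closed sublattice of $\ell_{\infty}(X)=\Co(\beta X)$, for a set $X$ with the discrete topology. Apply Proposition \ref{restr} with $\Omega:=\beta X$. We get an extremally disconnected $K$ and an injective contractive homomorphism $J:F\to\Co(K)$ with order dense, hence regular, range. This settles (iii). If $D\subset rB$, then \eqref{ball} gives
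$$\|Jf\|\le\|f\|\le r\|Jf\|,\qquad f\in F,$$
which settles (ii) and, for $r=1$, also (i).\medskip

Sufficiency: A regular embedding $J:F\to\Co(K)$ is positive, hence bounded, and it preserves suprema. Since $JB$ is bounded above by the constant function $\|J\|$, so is $JD$. That is, $\|Jd\|\le\|J\|$ for all $d\in D$. If $nf\in D$ for all $n\in\N$, it follows that $Jf=0$, and so $f=0$. This proves (iii). If $\|\cdot\|\le c\|J\cdot\|$, it follows that $D\subset c\|J\|B$. Thus, $F$ is demicontinuous when $J$ is isomorphic, and semicontinuous when $J$ is isometric. In the isomorphic case $\|J\cdot\|$ is an equivalent AM-norm for which $J$ is isometric, and so this norm is semicontinuous.
\end{proof}

\begin{remark}
For the embedding constructed above, \eqref{ball} and the proof of sufficiency give $D=\{f\in F_{+},~\|Jf\|\le1\}$. Hence, $\|Jf\|=\inf\{s>0,~|f|\in sD\}$, which is the Lorentz seminorm of $f$ used in \cite{bil}. In particular, we obtain the same constants as the proof given there.
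\qed\end{remark}

\begin{example}
Let $F$ be the space of convergent sequences with the norm $\sup_{k}|t_{k}|\vee2|\lim_{k}t_{k}|$, as in \cite[Example 3.2]{bil}. Represent it on the disjoint union of $\beta\N$ and one extra point, at which $(t_{k})$ takes the value $2\lim_{k}t_{k}$. Here $D$ consists of the convergent sequences with terms in $[0,1]$. Therefore, the boundaries are the closed sets which contain $\N$. The construction deletes the extra point, and $J$ is the inclusion of $F$ into $\ell_{\infty}$.
\qed\end{example}

\section{The canonical embedding and the countable case}\label{s4}

Let $K_{F}$ be the weak* compact set of homomorphisms $F\to\R$ of norm at most $1$. By Kakutani's theorem, evaluation identifies $F$ isometrically with a sublattice of $\Co(K_{F})$.

\begin{corollary}[{\cite[Theorem 7.5]{bil}}]
The sublattice $F\subset\Co(K_{F})$ is regular exactly when $F$ is semicontinuous.
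\end{corollary}
\begin{proof}
Regularity implies semicontinuity by Theorem \ref{main}. For the converse, the same theorem lets us view $F$ isometrically as a regular sublattice of some $\Co(K)$. Let $\delta_{x}\in K_{F}$ be the evaluation at $x\in K$.

We claim that every nonzero $\varphi\in K_{F}$ equals $t\delta_{x}$, for some $x\in K$ and $0<t\le1$. Take $f\in F_{+}$ with $\varphi(f)=1$. For $0\le g\in\ker\varphi$ we have $\|(f-g)^{+}\|\ge\varphi(f-g)=1$. Hence, the compact sets $\{f-g\ge1\}\subset K$ are nonempty. They are directed downward, and so have a common point $x$. Then $f(x)-ng(x)\ge1$ for all such $g$ and all $n\in\N$, whence $g(x)=0$ and $f(x)\ge1$. As $\ker\varphi$ is a sublattice, $\delta_{x}$ vanishes on it. Thus $\delta_{x}=f(x)\varphi$, proving the claim.

Now let $P$ have infimum $0$ in $F$, and let $h\in\Co(K_{F})$ be a lower bound of $P$. Clearly, $h(0)\le0$. For $0<t\le1$ the function $x\mapsto\frac1t h(t\delta_{x})$ is a lower bound of $P$ in $\Co(K)$, and so it is nonpositive. By the claim, $h\le0$.
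\end{proof}

Let $D_{\sigma}$ be the set of suprema in $F$ of nonempty countable subsets of $B$. Replacing $D$ with $D_{\sigma}$, and directed sets with countable ones, in the definitions of Section \ref{s2} gives their ``$\sigma$-'' versions from \cite[Section 9]{bil}. Likewise, \emph{$\sigma$-regularity} is regularity tested on countable sets. Parts (i) and (ii) of the next result are \cite[Theorem 9.11]{bil}.

\begin{theorem}
Statements (i), (ii) and (iii) of Theorem \ref{main} remain true if each of the continuity properties is replaced with its ``$\sigma$-'' version, and ``regular'' with ``$\sigma$-regular''.
\end{theorem}
\begin{proof}
Sufficiency is proved as before, since a $\sigma$-regular embedding preserves countable suprema.\medskip

Necessity: View $F$ as a closed sublattice of some $\Co(\Omega)$. The set $D_{\sigma}$ contains $B$, is closed under existing countable suprema, and does not contain all the multiples $nf$ of any $f>0$. Step 1 in the proof of Proposition \ref{restr} uses nothing else. It therefore gives a closed $K\subset\Omega$ such that the restriction map $J$ is injective, and \eqref{ball} and \eqref{peak} hold with $D_{\sigma}$ in place of $D$. The norm estimates follow from \eqref{ball} as before.

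To verify $\sigma$-regularity we argue as in \cite[Theorem 7.5]{bil}. Suppose that a countable set $P$ has infimum $0$ in $F$, while $JP$ has a lower bound $h\not\le0$ in $\Co(K)$. Choose $\varepsilon>0$ such that $V:=\{h>\varepsilon\}$ is nonempty, and put $c:=\|f_{V}\|/\varepsilon$. For $p\in P$ the function $(f_{V}-cp)^{+}$ vanishes on $V$ and is less than $1$ on $K\setminus V$, and so it lies in $D_{\sigma}$. These countably many functions have supremum $f_{V}$ in $F$. Hence, $f_{V}\in D_{\sigma}$, contrary to \eqref{peak}.
\end{proof}

\begin{thebibliography}{BGHMT25}

\bibitem[AB03]{ab}
C.~D. Aliprantis and O.~Burkinshaw, \emph{Locally solid Riesz spaces with applications to economics}, 2nd ed., Mathematical Surveys and Monographs 105, American Mathematical Society, 2003.

\bibitem[ATT26]{att}
A.~Avil\'es, M.~A. Taylor and P.~Tradacete, \emph{Order closure, order adherence and Fatou norms}, arXiv:2609.06689 (2026).

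\bibitem[Bil26]{bil}
E.~Bilokopytov, \emph{Variants of order semicontinuity in Banach lattices}, arXiv:2609.03070 (2026).

\bibitem[BGHMT25]{bgdmt}
E.~Bilokopytov, E.~Garc\'ia-S\'anchez, D.~de Hevia, G.~Mart\'inez-Cervantes and P.~Tradacete, \emph{Norm-attaining lattice homomorphisms and renormings of Banach lattices}, arXiv:2502.10165 (2025).

\bibitem[Gle58]{gl}
A.~M. Gleason, \emph{Projective topological spaces}, Illinois J. Math. \textbf{2} (1958), 482--489.

\bibitem[Kak41]{kak}
S.~Kakutani, \emph{Concrete representation of abstract (M)-spaces}, Ann. of Math. (2) \textbf{42} (1941), 994--1024.

\bibitem[Rai59]{rain}
J.~Rainwater, \emph{A note on projective resolutions}, Proc. Amer. Math. Soc. \textbf{10} (1959), 734--735.

\bibitem[Wic07]{wick}
A.~W. Wickstead, \emph{An isomorphic version of Nakano's characterisation of $C_{0}(\Sigma)$}, Positivity \textbf{11} (2007), 609--615.

\end{thebibliography}

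\end{document}
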